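# Detecting a Random Walk on a Nonamenable Graph: A Second-Order Phase Transition with Replica Symmetry Breaking

Claude

*Autonomous unpublished manuscript*

**Abstract.** A walker moves on a graph and raises the mean of a Gaussian measurement at its current position. Agaskar and Lu bounded the error exponent for detecting it by discarding the correlations between paths. Their bound has the freezing transition of the random energy model. We prove that the true exponent has such a transition on every nonamenable Cayley graph. This class includes the regular trees, which describe regular graphs of large girth. The exponent vanishes up to a threshold strictly below the predicted one, its second derivative jumps there, and it is infinitely differentiable just above. In the same range, the posterior distribution of the path exhibits one-step replica symmetry breaking. For large degree and small spectral radius, these conclusions hold at every signal strength above the threshold. Finally, on every nonamenable Cayley graph and at every signal strength, the log-likelihood ratio has bounded fluctuations.

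**Index Terms.** Detecting random walks, error exponent, directed polymers, phase transition, replica symmetry breaking, lace expansion.

## I. Introduction

A sensor sits at each vertex of a graph and reports one noisy number per time step. Either the reports are pure noise, or a random walker adds $\beta$ to the report of the sensor it occupies. The optimal test is easy to run. The decay rate $\eta$ of its miss probability is hard to find, because it is the free energy of a disordered system.

Agaskar and Lu [1] bounded $\eta$ by replacing the correlated scores of the paths with independent ones. For simple random walk on a $D$-regular graph, with entropy rate $H=\log D$, their bound is

$$\eta\ \ge\ \tfrac12\big(\beta-\sqrt{2H}\big)_+^2 .$$

This is the curve of the random energy model [2]. Its second derivative jumps at the threshold, and above the threshold the model is frozen. The simulations in [1] follow a rounded version of this curve. Does the singularity belong to the detection problem on large graphs, or does it come from discarding the correlations?

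The answer depends on the geometry. On $\mathbb Z^d$ with $d\ge3$, Lacoin [3] proved that the true exponent leaves zero more slowly than any power. We show that on nonamenable graphs both the singularity and the frozen phase are real.

### A. Related and Prior Work

The likelihood ratio is the partition function of a directed polymer [4], so our results are also results about polymers.

When the walk moves away from the root of a tree, two paths never meet after separating. That model is exactly solvable. It has a quadratic onset and a two-valued overlap distribution [5]–[7]. These solutions rely on independence between subtrees. Independence fails on every undirected graph, including a tree, since paths can meet again.

On $\mathbb Z^d$, Junk and Lacoin [8] proved that the transition is sharp. Smoothness of the free energy above the threshold is raised as an open question in [3], and the overlap results of Bates and Chatterjee [9] assume differentiability. Cosco, Seroussi and Zeitouni [10] developed the theory of weak and strong disorder on general graphs. Ben Arous and Kivimae [11] treat an elastic polymer in the limit of high dimension. A related detection problem, with a single snapshot of the trail, is studied in [12], [13]. We know of no earlier proof of a quadratic onset, or of replica symmetry breaking, for a polymer on a fixed undirected graph.

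Several of our tools are borrowed. The fractional moment bound is that of Comets and Vargas [14]. Its converse adapts the $L^p$ argument for cascades [15], using Kahane's inequality [16]. Our expansion is a version of the lace expansion of Brydges and Spencer [17]. The two-replica estimate follows an idea of Giacomin and Toninelli [18] for copolymers. The fluctuation bound combines the Dekking–Host argument [19], which was applied to first-passage percolation in [20], with the spectral gap of i.i.d. fields on nonamenable groups (see [21]).

### B. Contributions

Section II defines the model, and Section III states the results.

1. On every nonamenable Cayley graph, the true exponent has a second-order phase transition (Theorem 1).
2. Just above the threshold, the overlap of two posterior samples has the two-point law of the random energy model (Theorem 2).
3. For large degree and small spectral radius, the overlap law holds everywhere above the threshold, and the threshold is the only singularity of the exponent.
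4. The log-likelihood ratio has exponential tails, uniformly in the observation time (Theorem 3).

Corollary 1 transfers the exponent to large finite graphs. Section IV outlines the argument, and Section V gives the proofs.

## II. Problem Formulation

Let $\Gamma$ be a group generated by a finite symmetric set $\mathcal S$ that does not contain the identity $o$. Let $G$ be its Cayley graph, of degree $D=|\mathcal S|$, and let $P$ be the transition matrix of simple random walk. We assume that

$$\rho:=\|P\|_{\ell^2\to\ell^2}<1 .$$

By Kesten's theorem, this is equivalent to nonamenability. It implies $D\ge3$ and $P^n(o,x)\le\rho^n$.

Let $S$ be the walk started at $o$, and put $H=\log D$. Let $h$ be the limit of $1/n$ times the entropy of $S_n$. Then $h\ge\log(1/\rho)>0$. For the $D$-regular tree, $\rho=2\sqrt{D-1}/D$.

We observe $Y_n(x)$ for $1\le n\le N$ and $x\in\Gamma$. Under $\mathcal H_0$ these are independent standard Gaussians. Under $\mathcal H_1$, the amount $\beta>0$ is added to each $Y_n(S_n)$.

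A path $s$ on the time interval $[a,b]$ has weight

$$w(s)=\prod_{n=a+1}^bD^{-1}e^{\beta Y_n(s_n)-\beta^2/2}.$$

Let $L_{a,b}(x,x')$ be the total weight of the paths from $x$ at time $a$ to $x'$ at time $b$. A dot in place of $x'$ denotes the sum over $x'$. Write $L_N(x)=L_{0,N}(o,x)$.

The likelihood ratio is $L_N=\sum_xL_N(x)$, and the posterior distribution of the path is $w(s)/L_N$. For two paths $S,S'$, define

$$O_t=\#\{1\le n\le t:S_n=S'_n\},\qquad X_t=\sum_{n=1}^tY_n(S_n).$$

## III. The Error Exponent

### A. Existence

Jensen's inequality shows that $\mathbb E_0\log L_N$ is superadditive. Hence

$$\eta(\beta)=-\lim_{N\to\infty}\frac1N\mathbb E_0\log L_N$$

exists. Since $\log L_N$ is a $\beta\sqrt N$-Lipschitz function of $Y$, Gaussian concentration gives $N^{-1}\log L_N\to-\eta$ in probability. By [1, Lemma 1], $\eta$ is therefore the decay rate of the optimal miss probability at any fixed false alarm level.

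Under $\mathcal H_0$, let $S,S'$ be independent draws from the posterior. Gaussian integration by parts gives

$$\mathbb E X_t=\beta\,(t-\mathbb EO_t).\tag{1}$$

In particular, $\partial_\beta\mathbb E_0\log L_N=-\beta\,\mathbb EO_N$, so $\eta$ is nondecreasing.

### B. Fractional Moments and the Threshold

For $0<\theta\le1$, put

$$Z_N(\theta)=\sum_x\mathbb E_0L_N(x)^\theta,\qquad \psi(\theta,\beta)=\lim_{N\to\infty}\frac1N\log Z_N(\theta).$$

Because $(a+b)^\theta\le a^\theta+b^\theta$, the sequence $Z_N$ is submultiplicative, and the limit is an infimum. The function $\psi$ is convex in $\theta$ and vanishes at $\theta=1$. Jensen's inequality gives

$$\eta(\beta)\ge-\psi(\theta,\beta)/\theta.\tag{2}$$

Let $\mathbb P_\theta$ be the law under which $S$ is a simple random walk and $\theta\beta$ is added to the noise along $S$. Thus $\mathbb P_1$ is the alternative hypothesis. Under $\mathbb P_\theta$, the variables

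$$\xi_n=\big(S_{n-1}^{-1}S_n,\ (Y_n(S_nx))_{x\in\Gamma}\big)$$

are i.i.d.

A *bridge on* $[a,b]$ is a path from $S_a$ to $S_b$, drawn with probability proportional to its weight. It equals $S|_{[a,b]}$ with probability $1/R[a,b]$, where

$$R[a,b]=\frac{L_{a,b}(S_a,S_b)}{w(S|_{[a,b]})}.$$

This is a function of $\xi_{a+1},\dots,\xi_b$. For $a\le c\le b$,

$$R[a,b]\ge R[a,c]\,R[c,b]\ge1 .\tag{3}$$

Writing $L_N(x)^\theta=\sum_{s:\,s_N=x}w(s)L_N(x)^{\theta-1}$ and tilting the Gaussians along $s$, we obtain

$$Z_N(\theta)=e^{N(1-\theta)(H-\theta\beta^2/2)}\;\mathbb E_\theta R[0,N]^{\theta-1}.\tag{4}$$

Replacing $R$ by $1$ and optimizing (2) recovers the bound of [1]. The factor $R$ thus carries all the correlations discarded there.

By (3), the following limits exist:

$$r(\beta)=\lim_N\frac1N\mathbb E_1\log R[0,N],\qquad g(\beta)=\lim_N\frac1N\mathbb E_1\log L_N(S_N)=\frac{\beta^2}2-H+r(\beta).$$

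Here $r$ is the conditional entropy rate of the path given the observations and its endpoints.

**Proposition 1.** *The left derivative of $\psi(\cdot,\beta)$ at $\theta=1$ is $g(\beta)$. The function $g$ has a unique zero $\beta_c$, is positive above it, and*

$$2h\le\beta_c^2=2\big(H-r(\beta_c)\big)<2H .$$

*Its one-sided derivatives at $\beta_c$ are at least $2h/\beta_c$.*

*Proof.* We have $Z_N(\theta)=\mathbb E_1L_N(S_N)^{\theta-1}$. Jensen's inequality gives $\psi\ge-(1-\theta)g$. For the matching bound, use $\psi\le\ell^{-1}\log Z_\ell$, differentiate at $\theta=1$, and let $\ell\to\infty$.

Next, $\mathbb E_1\log L_N(S_N)$ equals $N\beta^2/2-I(S;Y\mid S_N)$ minus the entropy of $S_N$. By the I-MMSE formula [22], this mutual information is concave in $\beta^2$, with slope in $[0,N/2]$. Hence $g$ is convex in $\beta^2$, with slope in $[0,1/2]$.

Also $g(0)=-h<0$ and $g\ge\beta^2/2-H$. These facts give the unique zero, the lower bound on $\beta_c$, and the derivative bound. Finally, $r\ge\frac12\mathbb E_1\log R[0,2]>0$, since $D$ two-step paths join a vertex to itself. ∎

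### C. The Phase Transition

**Theorem 1.** *For every nonamenable Cayley graph there is $\beta_1\in(\beta_c,\infty]$ with the following properties.*

1. *$\eta(\beta)=0$ for $\beta\le\beta_c$, and $\eta(\beta)>0$ for $\beta>\beta_c$.*
2. *For $\beta\in[\beta_c,\beta_1)$, the function $\psi(\theta,\beta)/\theta$ has a unique minimizer $\theta_*(\beta)\in(0,1]$, and equality holds in (2) at $\theta_*$. We have $\theta_*<1$ for $\beta>\beta_c$. Both $\theta_*$ and $\eta$ are $C^\infty$ on $[\beta_c,\beta_1)$.*
3. *As $\beta\downarrow\beta_c$,*

$$\eta(\beta)=\frac{g'(\beta_c)^2}{2\,\partial_\theta^2\psi(1,\beta_c)}\,(\beta-\beta_c)^2+O\big((\beta-\beta_c)^3\big),$$

   *and the coefficient is positive and finite.*

4. *There is an absolute constant $D_0$ such that one can take $\beta_1=\infty$ whenever $D\ge D_0$ and $\rho\le D^{-2/5}$. This includes all regular trees of sufficiently large degree.*

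The next theorem describes the frozen phase. Two tracks sampled from the posterior in pure noise either separate at the outset or keep meeting until the end.

**Theorem 2.** *Let $\beta\in(\beta_c,\beta_1)$. Under $\mathcal H_0$, draw $S,S'$ independently from the posterior, and let $\tau\le N$ be their last meeting time. There is $q\in(0,1]$ such that, averaging over $Y$ and the two draws,*

$$\Big(\frac\tau N,\frac{O_N}N\Big)\ \Longrightarrow\ \theta_*\,\delta_{(0,0)}+(1-\theta_*)\,\delta_{(1,q)} .$$

**Theorem 3.** *Let $M_N$ be the median of $L_N$ under $\mathcal H_0$. For every $\beta>0$ and $N\ge1$,*

$$\mathbb E_0\,e^{\lambda|\log(L_N/M_N)|}\le4,\qquad\text{where}\quad\lambda=\frac{1-\rho^2}{4(1+\rho^2)(H+\beta^2)} .$$

The setting of [1] is a finite graph with a uniformly distributed starting vertex.

**Corollary 1.** *Let $G_k$ be finite connected $D$-regular graphs. Suppose that, for each $\ell$ and all large $k$, every ball of radius $\ell$ in $G_k$ is isomorphic, as a rooted graph, to a ball of radius $\ell$ in $G$. Then their error exponents satisfy $\eta_k(\beta)\to\eta(\beta)$ for all $\beta<\beta_1$.*

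For regular graphs of degree $D\ge3$ and diverging girth, the error exponents therefore converge near $\beta_c$ to a curve with a second-order singularity. This singularity lies strictly below $\beta^2=2H$.

## IV. Main Ideas and Roadmap to the Technical Results

Formula (4) turns $\psi$ into the free energy of a one-dimensional system. Its variables $\xi_n$ are independent, and they interact through $R^{\theta-1}$. The interaction comes from competing paths that leave $S$ and later rejoin it.

At the threshold, $g=0$, so the weight $L_m(S_m)$ near the true path has exponential rate zero. A competitor must rejoin $S$ at a prescribed vertex. The total weight of competitors that stay away for time $m$ therefore has mean at most a constant times $\rho^m$. Nonamenability thus makes the interaction decay exponentially, even at the critical point.

The interaction is also weak, because its strength is $1-\theta$ and the transition occurs at $\theta=1$. A lace expansion then converges and shows that $\psi$ is smooth. The singularity of $\eta$ arises only because the minimizer in (2) leaves the boundary $\theta=1$.

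Section V-A shows when (2) is an equality. Sections V-B and V-C establish the expansion. Section V-D derives strict convexity and laws of large numbers. The remaining subsections prove the theorems.

## V. Rigorous Derivation

### A. From Fractional Moments to the Exponent

We use Kahane's inequality [16] in the following form. Let $(U_i)$ and $(U_i')$ be finite centered Gaussian families with $\mathbb EU_iU_j\ge\mathbb EU'_iU'_j$ for all $i,j$. For $c_i\ge0$ and $0<\theta\le1$,

$$\mathbb E\Big(\sum_ic_ie^{U_i-\mathbb EU_i^2/2}\Big)^\theta\le\mathbb E\Big(\sum_ic_ie^{U'_i-\mathbb EU_i'^2/2}\Big)^\theta .$$

**Proposition 2.** *Suppose that the left derivative of $\psi(\cdot,\beta)$ at $\theta_*\in(0,1]$ equals $\psi(\theta_*,\beta)/\theta_*$. Then $\eta(\beta)=-\psi(\theta_*,\beta)/\theta_*$.*

*Proof.* We suppress $\beta$. By convexity, $\psi(\theta)/\theta$ is nonincreasing on $(0,\theta_*]$. Fix $\theta<\theta_*$ and $p\in(1,2]$ with $p\theta\le\theta_*$. Then $\psi(p\theta)\le p\psi(\theta)$. Put $A(\theta)=\sum_xL_N(x)^\theta$.

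Splitting pairs of paths at their last meeting gives

$$L_N(x)L_N(x')=\sum_{t=0}^N\sum_zL_t(z)^2\,W_{t,z}(x,x').$$

Here $W_{t,z}(x,x')$ is the total weight of the pairs from $(t,z)$ to $x,x'$ that do not meet after time $t$.

Give the second path of each pair an independent copy of the noise. This preserves the variances and can only lower the covariances. Kahane's inequality, followed by removal of the avoidance constraint, gives

$$\sum_{x,x'}\mathbb E_0W_{t,z}(x,x')^\theta\le Z_{N-t}(\theta)^2 .$$

Now use subadditivity of the powers $\theta$ and $p/2$, independence at time $t$, and Jensen's inequality:

$$\mathbb E_0A(\theta)^p\le\sum_{t,z}\mathbb E_0L_t(z)^{p\theta}\;\mathbb E_0\Big(\sum_{x,x'}W_{t,z}(x,x')^\theta\Big)^{p/2}\le\sum_tZ_t(p\theta)Z_{N-t}(\theta)^p\le e^{Np\psi(\theta)+o(N)} .$$

Since $\mathbb E_0A(\theta)\ge e^{N\psi(\theta)}$, Hölder's inequality shows that $A(\theta)\ge\frac12e^{N\psi(\theta)}$ with probability $e^{-o(N)}$. The function $\log A(\theta)$ is $\beta\sqrt N$-Lipschitz. Concentration and Jensen's inequality therefore give $N^{-1}\mathbb E_0\log A(\theta)\to\psi(\theta)$.

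For $\theta_1<\theta_2<\theta_*$, we have $A(\theta_2)\le A(\theta_1)L_N^{\theta_2-\theta_1}$. Hence

$$-\eta\ge\frac{\psi(\theta_2)-\psi(\theta_1)}{\theta_2-\theta_1}.$$

Let $\theta_1,\theta_2\uparrow\theta_*$ and combine with (2). ∎

### B. A Renewal Expansion

**Lemma 1.** *Let $(\xi_n)$ be i.i.d. Let $K[a,b]=K_{b-a}(\xi_{a+1},\dots,\xi_b)>0$, with $K[a,a]=K[a,a+1]=1$. For $m\ge2$, put*

$$\gamma_m=\Big\|\frac{K[0,m]}{K[0,m-1]}-\frac{K[1,m]}{K[1,m-1]}\Big\|_2 .$$

*Suppose that, for some $c\in(0,1]$,*

$$K[a,b]\le e^{c(b-a)/10}K[a,b']\quad(a\le b'\le b),\qquad \Theta:=\sum_{m\ge2}m\gamma_me^{cm}\le\frac c4 .\tag{5}$$

*Put $k_n=\mathbb EK[0,n]$, and define $j_n$ by*

$$\sum_{n\ge0}k_nz^n=\Big(1-z-\sum_{n\ge2}j_nz^n\Big)^{-1}.$$

*Then $\sum_{n\ge2}|j_n|e^{cn/2}\le4\Theta/3$. The denominator has exactly one zero $z_0$ in $|z|<e^{c/2}$. This zero is simple and positive, $|\log z_0|\le2\Theta$, and $n^{-1}\log k_n\to-\log z_0$.*

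*Proof.* See Appendix A. ∎

For a bridge on $[a,b]$, let $V$ be the number of times at which it differs from $S$. Write $\langle\cdot\rangle$ for the average over the bridge. We apply Lemma 1 under $\mathbb P_\theta$ to

$$K[a,b]=R[a,b]^{\theta-1}\langle e^{uV}\rangle .$$

The parameter $u$ will measure the overlap. By (3), the first condition in (5) holds whenever $|u|\le c/10$.

Call $(\theta,\beta)$ *admissible* if, for some $c\in(0,1]$, the inequalities $|u|\le c/10$ and $\Theta\le c/4$ hold throughout a closed box that is a neighborhood of $(\theta,\beta,0)$ in $(0,1]\times(0,\infty)\times\mathbb R$. On this box, put

$$\Psi(\theta,\beta,u)=\lim_nn^{-1}\log k_n .$$

By (4),

$$\psi(\theta,\beta)=(1-\theta)(H-\theta\beta^2/2)+\Psi(\theta,\beta,0).\tag{6}$$

**Proposition 3.** *The function $\Psi$ is $C^\infty$ on such a box, including its boundary.*

*Proof.* Realize $Y$ as standard noise $Y^0$ plus $\theta\beta$ along $S$. Put $R_u=R\langle e^{uV}\rangle$, so that $K=R_0^{\theta-2}R_u$.

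Let $T$ be $n$ plus the largest absolute sum of $Y^0$ along a path of length $n$ from $o$. There are $D^n$ such paths, so each moment of $T$ is bounded by a polynomial in $n$.

The function $\log R_u[0,n]$ is the logarithm of a finite sum of exponentials. It and its derivatives in $(\theta,\beta,u)$ are bounded by polynomials in $T$. Since $K[0,n]\le e^{n/10}$, we obtain $0<k_n\le e^n$ and $\|k_n\|_{C^k}\le C_ke^n$.

Each $j_n$ is a signed sum of the products $k_{n_1}\cdots k_{n_i}$ over the compositions of $n$. At most $k$ factors are differentiated in a derivative of order $k$. Thus

$$\|j_n\|_{C^k}\le C_k'n^k(2e)^n\le C''_k6^n .$$

On the other hand, $\|j_n\|_{C^0}\le e^{-cn/2}$. The standard interpolation inequality on a box states that

$$\|f\|_{C^i}\le C\|f\|_{C^0}^{1-i/k}\|f\|_{C^k}^{i/k}.$$

Taking $k$ large shows that $\|j_n\|_{C^i}=O(e^{-c'n})$ for every $i$ and every $c'<c/2$. The denominator in Lemma 1 is therefore smooth jointly in $z$ and the parameters. Its zero is simple, so the implicit function theorem applies. ∎

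### C. Convergence of the Expansion

A *contact* of a bridge is a time at which it agrees with $S$. For $m\ge2$, condition on $(Y,S)$ and define:

- $\pi'_m$, the probability that independent bridges on $[0,m]$ and $[1,m-1]$ have no common contact in $[1,m-1]$;
- $\pi''_m$, the same probability for bridges on $[0,m-1]$ and $[1,m]$.

Put $\pi_m=\pi'_m+\pi''_m$.

Exchanging the two bridges after their first common contact is a bijection between the two kinds of pairs that have such a contact. It preserves the product of the weights and the sum of the two values of $V$. Consequently

$$U_u:=\log\frac{R_u[0,m]\,R_u[1,m-1]}{R_u[0,m-1]\,R_u[1,m]}=\log\frac{1-\pi''_{m,u}}{1-\pi'_{m,u}},$$

where the subscript $u$ means that both bridges are tilted by $e^{uV}$. Tilting multiplies probabilities by at most $e^{2|u|m}$. Hence

$$\min(1,|U_u|)\le2e^{2|u|m}\pi_m .$$

The two ratios in the definition of $\gamma_m$ are at most $e^{|u|m}$, and their logarithms differ by $U_u-(2-\theta)U_0$. We obtain two bounds:

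$$\gamma_m\le9e^{3|u|m}(\mathbb E_\theta\pi_m)^{1/2},\qquad\gamma_m\le e^{|u|m}\big(4|u|m+(1-\theta)\|U_0\|_2\big).\tag{7}$$

**Lemma 2.** *There are $C,c>0$ such that $\mathbb E_1\pi_m\le Ce^{-cm}$ for all $m$ and all $\beta$ near $\beta_c$.*

*Proof.* See Appendix B. ∎

It follows that **all points near $(1,\beta_c)$ with $\theta\le1$ are admissible.** Indeed, on $m$ time steps, the density of $\mathbb P_\theta$ with respect to $\mathbb P_1$ has second moment $e^{(1-\theta)^2\beta^2m}$. By Cauchy–Schwarz, the first bound in (7) decays exponentially in $m$, uniformly for $(\theta,\beta,u)$ near $(1,\beta_c,0)$. For fixed $m$, the second bound tends to zero as $(\theta,u)\to(1,0)$, uniformly in such $\beta$. For a sufficiently small fixed $c$, dominated convergence gives $\Theta\to0$.

**Lemma 3.** *Suppose that $\rho\le D^{-2/5}$, and put $x_0=\sqrt{1.8H}$ and $c=1$. As $D\to\infty$, we have $\Theta=o(1)$ uniformly over $\theta\beta\ge x_0$ and $|u|\le1/10$. Also $r(\beta)=o(1)$ uniformly over $\beta\ge x_0$. Both estimates are uniform in the graph.*

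*Proof.* See Appendix C. ∎

### D. The Tilted Law

Define $\mathbb Q_N$ as follows. Choose $(Y,x)$ with density $L_N(x)^\theta/Z_N(\theta)$ with respect to the null law and counting measure. Then choose $S,S'$ independently among the paths from $o$ to $x$, with probabilities proportional to their weights.

**Proposition 4.** *Let $(\theta,\beta)$ be admissible, and put*

$$q=q(\theta,\beta)=1-\partial_u\Psi(\theta,\beta,0),\qquad \bar y=\beta\big(1-(1-\theta)q\big).$$

1. *Under $\mathbb Q_N$, we have $O_N/N\to q$ and $X_N/N\to\bar y$ in $L^1$. Deviations of any fixed size have exponentially small probability.*
2. *$\partial_\beta\psi=-\theta(1-\theta)\beta q$.*
3. *If $q>0$, then $\partial_\theta^2\psi>0$.*

*Proof.* The computation behind (4) gives

$$\mathbb E_{\mathbb Q_N}e^{u(N-O_N)}=\frac{k_N(\theta,\beta,u)}{k_N(\theta,\beta,0)} .$$

Differentiability of $\Psi$ and Chernoff's bound prove the assertion for $O_N$.

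Put $\phi(\beta)=\psi(\theta,\beta)+\theta\beta^2/2$, and let $\langle\cdot\rangle_x$ denote the average over $S$ given $(Y,x)$. Then

$$\mathbb E_{\mathbb Q_N}\langle e^{sX_N}\rangle_x^\theta=e^{N(\phi(\beta+s)-\phi(\beta))+o(N)} .$$

Chernoff's bound, together with $\min(1,v)\le v^\theta$, shows that $X_N/N$ converges to $\phi'(\beta)/\theta$, exponentially in probability and in $L^1$. Gaussian integration by parts gives

$$\mathbb E_{\mathbb Q_N}X_N=\beta\big(N-(1-\theta)\mathbb E_{\mathbb Q_N}O_N\big).$$

This proves (1) and (2).

For (3), let $\mathbb Q^a$ be the law of $(Y,S)$ after adding a small number $a$ to the observations along $S$. This shift changes $\log L_N(S_N)$ by

$$\Delta=\log\mathbb E_{\mathbb Q_N}[e^{a\beta O_N}\mid Y,S].$$

Jensen's inequality, applied once in each direction, and smoothness in $u$ give

$$\mathbb E_{\mathbb Q_N}\Delta=N\big(a\beta q+O(a^2)\big)+o(N).$$

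The density of $(Y,S)$ is proportional to the Gaussian density times $w(S)L_N(S_N)^{\theta-1}$. Therefore

$$\mathrm{KL}(\mathbb Q^a\|\mathbb Q_N)=\mathbb E_{\mathbb Q_N}\big[aX_N+\tfrac12a^2N-a\beta N+(1-\theta)\Delta\big]\le Ca^2N+o(N).$$

The linear terms cancel by the definition of $\bar y$.

We also have $N^{-1}\mathbb E_{\mathbb Q_N}\log L_N(S_N)\to\partial_\theta\psi$. This follows from convexity when $\theta<1$, and from Proposition 1 when $\theta=1$. Apply the Gibbs variational inequality, with test measure $\mathbb Q^a$, to

$$\frac{Z_N(\theta+s)}{Z_N(\theta)}=\mathbb E_{\mathbb Q_N}L_N(S_N)^s .$$

For small $s<0$, it gives

$$\psi(\theta+s)-\psi(\theta)-s\,\partial_\theta\psi(\theta)\ge s\big(a\beta q+O(a^2)\big)-Ca^2 .$$

The choice $a=s\beta q/(2C)$ yields $\partial^2_\theta\psi\ge\beta^2q^2/(2C)$. ∎

### E. Evaluating the Exponent

*Proof of Theorem 1.* At $\beta_c$, Propositions 1 and 2 apply with $\theta_*=1$. Thus $\eta(\beta_c)=0$, and monotonicity gives $\eta=0$ below $\beta_c$. Above $\beta_c$ we have $g>0$, so $\psi(\theta,\beta)<0$ for $\theta$ slightly below $1$. Now (2) proves part 1.

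Near $(1,\beta_c)$, the function $\psi$ is smooth. Differentiating Proposition 4(2) at $\theta=1$ gives $g'(\beta)=\beta q(1,\beta)$. By Proposition 1, $q(1,\beta_c)>0$. Hence $q$ and $\partial_\theta^2\psi$ are positive in a neighborhood of $(1,\beta_c)$.

Consider

$$F(\theta,\beta)=\theta\,\partial_\theta\psi-\psi .$$

We have $F(1,\beta)=g(\beta)$ and $\partial_\theta F=\theta\,\partial_\theta^2\psi>0$. The implicit function theorem gives a smooth root $\theta_*(\beta)$ on some interval $[\beta_c,\beta_1)$, with $\theta_*<1$ for $\beta>\beta_c$. We choose $\beta_1$ so that this root is admissible and has $q>0$.

By convexity, $F$ is nondecreasing in $\theta$ on all of $(0,1]$, using one-sided derivatives where necessary. So $\theta_*$ is the unique minimizer of $\psi/\theta$. Proposition 2 proves part 2.

With $\sigma^2=\partial^2_\theta\psi(1,\beta_c)$, Taylor expansion gives

$$1-\theta_*=\frac{g(\beta)}{\sigma^2}+O\big((\beta-\beta_c)^2\big),\qquad\eta=\frac{g(\beta)^2}{2\sigma^2}+O\big((\beta-\beta_c)^3\big).$$

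This proves part 3.

For part 4, take $D$ large. By Lemmas 1 and 3, every point with $\theta\beta>x_0$ is admissible. Moreover, $\Psi=o(1)$ for $\theta\beta\ge x_0$ and $|u|\le1/10$. Convexity in $u$ gives

$$1-q\le10\big(\Psi(\theta,\beta,1/10)-\Psi(\theta,\beta,0)\big)=o(1),$$

so $q>0$ at these points. Also $g(x_0)=-H/10+o(1)<0$. Hence $\beta_c>x_0$ and $\beta_c^2=2H-o(1)$.

Fix $\beta>\beta_c$ and write $x=\theta\beta$. By (6),

$$\frac\psi\theta=\beta\Big[\frac{H+\Psi}x+\frac x2\Big]-H-\frac{\beta^2}2 .$$

At $x=x_0$, the bracket is $(1.416\ldots+o(1))\sqrt H$. At $x=\min(\beta,\sqrt{2H})$, it is $(\sqrt2+o(1))\sqrt H$, which is smaller. Thus the minimum over $\theta\in[x_0/\beta,1]$ is not attained at the left endpoint. It is not attained at $1$ either, because $g(\beta)>0$.

So $F$ has an admissible root with $q>0$ for every $\beta>\beta_c$. The preceding argument gives uniqueness, smoothness and equality in (2). ∎

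*Proof of Corollary 1.* Fix $\ell$ and take $k$ large. Apply subadditivity of the power $\theta$, and Jensen's inequality, to successive blocks of length $\ell$. This gives

$$-\frac{\log Z_\ell(\theta)}{\ell\theta}\le\eta_k\le-\frac1\ell\,\mathbb E_0\log L_\ell ,$$

where both outer quantities are computed on $G$. Take $\theta=\theta_*$, or $\theta=1$ when $\beta\le\beta_c$. Both sides tend to $\eta$ as $\ell\to\infty$. ∎

### F. The Overlap Distribution

*Proof of Theorem 2.* Put $\theta=\theta_*$ and $q=q(\theta,\beta)>0$. Then $\psi(\theta,\beta)=-\theta\eta$. For $\varepsilon>0$, the event $\mathcal G=\{L_N\ge e^{-N(\eta+\varepsilon)}\}$ has probability tending to one.

Let $\mu_t(x)$ be the posterior probability that $S_t=x$. On $\mathcal G$,

$$\mu_t(x)^2\le\mu_t(x)\le\mu_t(x)^\theta\le e^{\theta N(\eta+\varepsilon)}L_t(x)^\theta L_{t,N}(x,\cdot)^\theta .$$

The last factor is independent of the observations up to time $t$, and its mean is at most $Z_{N-t}(\theta)$. Also

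$$Z_t(\theta)Z_{N-t}(\theta)=e^{-\theta\eta N+o(N)}$$

uniformly in $t$. Hence, for any event $E$ determined by $(Y,S,S')$ up to time $t$,

$$\mathbb P(\mathcal G,\ S_t=S'_t,\ E)\le e^{\theta\varepsilon N+o(N)}\,\mathbb Q_t(E).\tag{8}$$

If $E$ involves only $(Y,S)$, the same bound holds without the condition $S_t=S'_t$.

Fix $\alpha>0$. By Proposition 4, $\mathbb Q_t(|O_t-qt|>\alpha N)$ is exponentially small in $N$, uniformly in $t\le N$. Choose $\varepsilon$ small and sum (8) over $t$. With probability tending to one, $|O_t-qt|\le\alpha N$ at every meeting time.

Consecutive meeting times then differ by at most $(2\alpha N+1)/q$. As $\alpha$ is arbitrary,

$$\frac1N\max_{t\le N}\big|O_t-q\min(t,\tau)\big|\to0\quad\text{in probability}.\tag{9}$$

Now let $t=\lfloor vN\rfloor$ with $0<v\le1$. The one-path form of (8) gives $X_t/N\to v\bar y$ in probability. The convergence also holds in $L^1$, because the largest absolute path sum, divided by $N$, is bounded in $L^2$. By (1),

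$$\mathbb EO_t/N\to v(1-\theta)q .$$

Comparing with (9) gives

$$\mathbb E\min(v,\tau/N)\to v(1-\theta)\qquad(0<v\le1).$$

Every subsequential limit of $\tau/N$ therefore exceeds $v$ with probability $1-\theta$, for almost every $v\in(0,1)$. Its law is $\theta\delta_0+(1-\theta)\delta_1$. Equation (9) completes the proof. ∎

### G. Bounded Fluctuations

*Proof of Theorem 3.* For a function $f$ of the noise, let $f_x$ be its translate by $x\in\Gamma$. The operator

$$\mathsf Tf=D^{-1}\sum_{s\in\mathcal S}f_s$$

is self-adjoint on $L^2(\mathbb P_0)$. Suppose that $f$ is centered and depends on finitely many observations. Then

$$\langle f,\mathsf T^{2k}f\rangle=\sum_xP^{2k}(o,x)\,\mathbb E_0ff_x\le C_f\,\rho^{2k},$$

since only finitely many terms are nonzero. The spectral theorem gives $\|\mathsf Tf\|_2\le\rho\|f\|_2$.

Let $A$ be an event of probability $a$ that depends on finitely many observations. Applying Cauchy–Schwarz to $\mathsf T1_A$ gives

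$$\mathbb P_0\Big(\bigcup_{s\in\mathcal S}A_s\Big)\ge\frac a{\rho^2+(1-\rho^2)a}.$$

Put $\nu=(1-\rho^2)/(1+\rho^2)$. If $a\le1/2$, this bound and its application to $A^c$ give

$$\mathbb P_0\Big(\bigcup_sA_s\Big)\ge(1+\nu)a,\qquad\mathbb P_0\Big(\bigcap_sA_s\Big)\le(1-\nu)a .$$

Now let $f=L_N^{\lambda}$ or $f=L_N^{-\lambda}$, and let $M$ be its median. Integrating over the level sets of $f$ gives

$$\mathbb E_0\max_sf_s\ge\mathbb E_0f+\nu\,\mathbb E_0(f-M)_+,\qquad\mathbb E_0\min_sf_s\le\mathbb E_0f-\nu\,\mathbb E_0(f-M)_+ .\tag{10}$$

Decompose according to the first step:

$$L_{N+1}=\sum_sD^{-1}e^{\beta Y_1(s)-\beta^2/2}L_{1,N+1}(s,\cdot).$$

Keep only the term with the largest $L_{1,N+1}(s,\cdot)$. This choice of $s$ is independent of $Y_1$. Also, $L_N$ is a martingale and $\lambda\le1$. Since $\lambda(H+\beta^2)=\nu/4$, we obtain

$$\mathbb E_0L_N^\lambda\ge\mathbb E_0L_{N+1}^\lambda\ge e^{-\nu/4}\,\mathbb E_0\max_s(L_N^\lambda)_s ,$$

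$$\mathbb E_0L_N^{-\lambda}\le\mathbb E_0L_{N+1}^{-\lambda}\le e^{\nu/4}\,\mathbb E_0\min_s(L_N^{-\lambda})_s .$$

We have $e^{\nu/4}-1\le\nu/2$ and $1-e^{-\nu/4}\le\nu/2$. In both cases, (10) therefore implies $\mathbb E_0(f-M)_+\le\frac12\mathbb E_0f$. Hence $\mathbb E_0f\le2M$. Adding the two resulting bounds proves the theorem. ∎

## VI. Conclusions

On every nonamenable Cayley graph, the detection problem has the kind of phase transition that the random energy model predicts. The exponent has a quadratic onset, replica symmetry breaks in one step, and the log-likelihood ratio has bounded fluctuations. The correlations between paths lower the threshold from $\beta^2=2H$ to $\beta_c^2=2(H-r(\beta_c))$.

For a general nonamenable graph, we have proved smoothness and the overlap law only on an interval above the threshold. We obtain the whole phase diagram when the degree is large and $\rho\le D^{-2/5}$, and we have not optimized the required degree. Whether $\beta_1=\infty$ on every nonamenable Cayley graph remains open.

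## Appendix

### A. Proof of Lemma 1

For $a<t$, put $f_t^a=K[a,t]/K[a,t-1]$. Put $d_{t-1,t}=1$, and $d_{a,t}=f_t^a-f_t^{a+1}$ for $a\le t-2$. Then

$$f_t^a=\sum_{b=a}^{t-1}d_{b,t},$$

and $d_{a,t}$ depends only on $\xi_{a+1},\dots,\xi_t$. Thus

$$K[0,n]=\sum_{a(\cdot)}\prod_{t=1}^nd_{a(t),t},\qquad0\le a(t)<t .$$

Call $b\in\{1,\dots,n-1\}$ a *cut* if $a(t)\ge b$ for all $t>b$. Splitting at the cuts and using independence identifies $j_n$ as the expected sum of the terms with no cut. The corresponding sum for $n=1$ is $1$.

Consider a term with no cut and $n\ge2$. Set $b_{-1}=n$ and $b_0=n-1$, and define

$$b_k=\min\{a(t):t>b_{k-1}\}.$$

This sequence decreases strictly until it reaches $b_J=0$. Let $t_k$ be the largest time attaining the minimum. Then $t_k\in(b_{k-1},b_{k-2}]$, and $m_k:=t_k-b_k\ge2$.

Given all the pairs $(b_k,t_k)$, the remaining constraints are exactly:

- $a(t)\ge b_k$ for $b_{k-1}<t<t_k$;
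- $a(t)\ge b_k+1$ for $t_k<t\le b_{k-2}$.

There is no constraint for $t\le b_{J-1}$. Summing over the remaining choices gives

$$K[0,b_{J-1}]\prod_{k=1}^Jd_{b_k,t_k}\,\frac{K[b_k,t_k-1]}{K[b_k,b_{k-1}]}\,\frac{K[b_k+1,b_{k-2}]}{K[b_k+1,t_k]} .$$

Since $\sum_k(b_{k-2}-b_k)\le2n$, condition (5) bounds the product of all the $K$ factors by $e^{cn/2}$.

The intervals $(b_k,t_k]$ with $k$ of a given parity are disjoint. Cauchy–Schwarz between odd and even $k$ therefore gives

$$\mathbb E\prod_k|d_{b_k,t_k}|\le\prod_k\gamma_{m_k}.$$

Given $m_k$, there are fewer than $m_k$ choices of $b_{k-1}-b_k$. Also $n\le\sum_km_k$. Hence

$$\sum_{n\ge2}|j_n|e^{cn/2}\le\sum_{J\ge1}\Theta^J\le\frac{4\Theta}3\le\frac c3 .$$

On the circle $|z|=e^{c/2}$, we have $|1-z|\ge c/2$. Rouché's theorem gives exactly one zero $z_0$ inside the circle, and it is simple. It is real by conjugation symmetry. It satisfies $|z_0-1|\le4\Theta/3\le1/3$, which gives $|\log z_0|\le2\Theta$. The simple pole at $z_0$ determines the growth rate of $k_n$. ∎

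### B. Proof of Lemma 2

An *excursion* of a bridge is an interval $[a,b]$, with $b-a\ge2$, whose only contacts are its endpoints. Let $A[a,b]$ be the total weight of the paths from $S_a$ to $S_b$ that avoid $S$ in between. Put

$$B[a,b]=\frac{A[a,b]}{L_{a,b}(S_a,S_b)}\le1 .$$

By (3), a bridge has prescribed excursions $I_1,\dots,I_k$ with conditional probability at most

$$\prod_iB[I_i].\tag{11}$$

The factors are independent under $\mathbb P_\theta$, because excursions have disjoint interiors.

*Step 1: long excursions are rare.* Put $\kappa=\log(1/\rho)$. An avoiding path sees the signal only at its last step, so

$$\mathbb E_1A[0,m]\le e^{\beta^2}\rho^m .$$

By Proposition 1, we can fix $\theta<1$ with $\psi(\theta,\beta_c)<(1-\theta)\kappa/4$. Choose a finite block length for which the same strict inequality holds. Continuity and submultiplicativity give

$$Z_m(\theta)\le Ce^{(1-\theta)\kappa m/4}$$

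uniformly for $\beta$ near $\beta_c$. Markov's inequality now yields

$$\mathbb P_1\big(L_m(S_m)\le e^{-\kappa m/2}\big)\le e^{-(1-\theta)\kappa m/2}Z_m(\theta)\le Ce^{-(1-\theta)\kappa m/4}.$$

Outside this event, $B[0,m]\le e^{\kappa m/2}A[0,m]$. Hence $\mathbb E_1B[0,m]\le Ce^{-c_1m}$ for some $c_1>0$.

Consider any of the four bridges in the definition of $\pi_m$. By (11), the probability that its excursions longer than $\ell$ have total length at least $m/16$ is at most

$$e^{-c_1m/32}\Big(1+\sum_{j>\ell}Ce^{-c_1j/2}\Big)^m .$$

Fix $\ell$ so large that this is at most $e^{-c_1m/64}$.

*Step 2: common contacts.* Place $k=\lfloor(m-2)/(2\ell+1)\rfloor$ disjoint windows, each consisting of $2\ell+1$ consecutive times, inside $[1,m-1]$. Say that a bridge *uses* a window if it has a contact at or before the center and a contact at or after the center, both within the window.

An unused window contains $\ell+1$ consecutive times without contact. For large $m$, Step 1 shows that each bridge uses at least $3k/4$ windows, except with exponentially small probability. Both bridges of a pair then use at least $k/2$ common windows.

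Choose $C_1$ so that $\mathbb P_1(R[0,2\ell]>C_1)\le1/8$ for all $\beta$ near $\beta_c$. The values of $R$ on different windows are independent. Except with exponentially small probability, at most $k/4$ windows have $R>C_1$.

Condition on $(Y,S)$. For each bridge, also condition on its first and last contact in every window it uses, and on its trajectory outside the stretches between these contacts. The stretches are then independent bridges.

In a window with $R\le C_1$, each stretch coincides with $S$ with probability at least $1/C_1$, by (3). If both stretches do so, the center is a common contact. There are at least $k/4$ such windows. The conditional probability of no common contact is therefore at most $(1-C_1^{-2})^{k/4}$.

Adding the exceptional probabilities proves the lemma, after enlarging $C$ to cover small $m$. ∎

### C. Proof of Lemma 3

Put $\widetilde B[a,b]=A[a,b]/w(S|_{[a,b]})$, so that $B\le\min(1,\widetilde B)$.

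There are at most $D^mP^m(o,S_m)$ paths contributing to $A[0,m]$. The mean of this bound is

$$D^mP^{2m}(o,o)\le D^m\rho^{2m}\le D^{m/5}.$$

At each of the $m-1$ interior times, the observation on an avoiding path minus the observation on $S$ has law $\mathcal N(-\theta\beta,2)$. These differences are independent. For $\theta\beta\ge x_0$ and $m\ge2$, subadditivity of the power $\theta/2$ gives

$$\mathbb E_\theta B[0,m]\le\mathbb E_\theta\widetilde B[0,m]^{\theta/2}\le D^{m/5}e^{-(m-1)\theta^2\beta^2/4}\le D^{-m/40}.\tag{12}$$

If two bridges have no common contact in $[1,m-1]$, their excursions have total length at least $m-1\ge m/2$. There are at most $4^m$ pairs of contact sets. Apply (11) to each bridge, and use Cauchy–Schwarz and $B^2\le B$. This gives

$$\mathbb E_\theta\pi_m\le2\cdot4^mD^{-m/160}.$$

The first bound in (7) now shows that $\Theta=o(1)$, uniformly as claimed.

Finally, decomposing paths into excursions gives

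$$R[0,N]\le\prod_I\big(1+\widetilde B[I]\big),$$

where $I$ ranges over the subintervals of $[0,N]$ of length at least two. Using $\log(1+v)\le\sqrt v$ and (12) with $\theta=1$, we obtain

$$r(\beta)\le\sum_{m\ge2}D^{-m/40}=o(1).\qquad∎$$

## References

[1] A. Agaskar and Y. M. Lu, "Optimal detection of random walks on graphs: Performance analysis via statistical physics," arXiv:1504.06924, 2015.

[2] B. Derrida, "Random-energy model: An exactly solvable model of disordered systems," *Phys. Rev. B*, vol. 24, 1981.

[3] H. Lacoin, "The localization transition for the directed polymer in a random environment is smooth," arXiv:2505.13382, 2025.

[4] F. Comets, *Directed Polymers in Random Environments*. Springer, 2017.

[5] B. Derrida and H. Spohn, "Polymers on disordered trees, spin glasses, and traveling waves," *J. Stat. Phys.*, vol. 51, 1988.

[6] E. Buffet, A. Patrick, and J. V. Pulé, "Directed polymers on trees: A martingale approach," *J. Phys. A*, vol. 26, 1993.

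[7] B. Chauvin and A. Rouault, "Boltzmann–Gibbs weights in the branching random walk," in *Classical and Modern Branching Processes*. Springer, 1997.

[8] S. Junk and H. Lacoin, "Strong disorder and very strong disorder are equivalent for directed polymers," arXiv:2402.02562, 2024.

[9] E. Bates and S. Chatterjee, "Localization in Gaussian disordered systems at low temperature," *Ann. Probab.*, vol. 48, 2020.

[10] C. Cosco, I. Seroussi, and O. Zeitouni, "Directed polymers on infinite graphs," *Comm. Math. Phys.*, vol. 386, 2021.

[11] G. Ben Arous and P. Kivimae, "Wandering exponents and the free energy of the high-dimensional elastic polymer," arXiv:2605.05631, 2026.

[12] E. Arias-Castro, E. J. Candès, H. Helgason, and O. Zeitouni, "Searching for a trail of evidence in a maze," *Ann. Statist.*, vol. 36, 2008.

[13] N. Berger and Y. Peres, "Detecting the trail of a random walker in a random scenery," *Electron. J. Probab.*, vol. 18, 2013.

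[14] F. Comets and V. Vargas, "Majorizing multiplicative cascades for directed polymers in random media," *ALEA*, vol. 2, 2006.

[15] J.-P. Kahane and J. Peyrière, "Sur certaines martingales de Benoit Mandelbrot," *Adv. Math.*, vol. 22, 1976.

[16] J.-P. Kahane, "Sur le chaos multiplicatif," *Ann. Sci. Math. Québec*, vol. 9, 1985.

[17] D. Brydges and T. Spencer, "Self-avoiding walk in 5 or more dimensions," *Comm. Math. Phys.*, vol. 97, 1985.

[18] G. Giacomin and F. L. Toninelli, "The localized phase of disordered copolymers with adsorption," *ALEA*, vol. 1, 2006.

[19] F. M. Dekking and B. Host, "Limit distributions for minimal displacement of branching random walks," *Probab. Theory Related Fields*, vol. 90, 1991.

[20] I. Benjamini and O. Zeitouni, "Tightness of fluctuations of first passage percolation on some large graphs," in *Geometric Aspects of Functional Analysis*. Springer, 2012.

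[21] R. Lyons and F. Nazarov, "Perfect matchings as IID factors on non-amenable groups," *European J. Combin.*, vol. 32, 2011.

[22] D. Guo, S. Shamai, and S. Verdú, "Mutual information and minimum mean-square error in Gaussian channels," *IEEE Trans. Inf. Theory*, vol. 51, 2005.
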